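\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Null}{\operatorname{Null}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ddiv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

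\begin{document}

\title[Canonical models of foliations]{Canonical models of corank one foliations and algebraically integrable foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14E30, 37F75, 32S65}
\keywords{Canonical model, Corank one foliation, Saddle-node, Stable family}

\begin{abstract}
By a theorem of McQuillan, a foliated surface of general type has a canonical model in the category of algebraic spaces. We show that this fails for corank one foliations in every dimension at least three, and we find the exact obstruction on threefolds: the canonical model exists if and only if, on a minimal model, the equivalence classes generated by the $K_{\Ff}$-trivial curves are Zariski closed. This condition always holds in the absence of saddle-nodes.

We also settle the problem for algebraically integrable foliations. Their canonical models always exist in corank one, and may fail to exist for every rank and every higher corank.
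\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
All varieties in this paper are defined over $\Cc$.

A variety of general type has a distinguished birational model, its \emph{canonical model}, which is obtained from a minimal model by contracting the curves of canonical degree zero \cite{BCHM10}. For a foliation $\Ff$ of general type the situation is more delicate, because a nef and big $K_{\Ff}$ need not be semi-ample, even on a surface. McQuillan proved that on surfaces the $K_{\Ff}$-trivial curves can nevertheless be contracted, provided that the target is allowed to be an algebraic space \cite{McQ08}. The resulting canonical models are the basic objects in the boundedness theory of foliated surfaces (cf. \cite{HL21}). One would like to have them in higher dimensions too. The precise notion is recalled in Definition \ref{defn: canonical model}.

\begin{ques}\label{ques: main}
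Let $\Ff$ be a foliation with canonical singularities on a normal projective variety, such that $K_{\Ff}$ is big. Does $\Ff$ have a canonical model, at least as an algebraic space or as a complex space?
\end{ques}

Cascini, Mascharak, and Spicer recently constructed a foliation with nef and big canonical divisor whose null locus cannot be contracted in the category of algebraic spaces \cite{CMS26}. So a positive answer can only be expected for suitable classes of foliations. To our knowledge, the question has remained open for corank one foliations and for algebraically integrable foliations. We answer it for both classes.

\smallskip

\noindent\textbf{Corank One Foliations}. On threefolds, the minimal model program for corank one foliations was established by Cascini, Spicer, and Svaldi \cite{Spi20,CS21,SS22}. In particular, every such foliation of general type has a $\Qq$-factorial projective model on which it has canonical singularities and $K_{\Ff}$ is nef. There is also a base-point-freeness theorem when the boundary contains an ample divisor \cite[Theorem 1.3]{CS21}, but it does not apply to $K_{\Ff}$ itself. Our first theorem shows that the passage from the minimal model to the canonical model can break down.

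\begin{thm}\label{thm: counterexample}
For any integer $n\geq 3$, there exist a smooth projective variety $X$ of general type of dimension $n$ and a corank one foliation $\Ff$ on $X$ with canonical singularities, such that $K_{\Ff}$ is nef and big, and no holomorphic map from $X$ to a complex space contracts exactly the $K_{\Ff}$-trivial curves.

In particular, $\Ff$ has no canonical model.
\end{thm}

The reason is an infinite chain of $K_{\Ff}$-trivial curves which is Zariski dense in a surface. Let us say that two points lie in the same \emph{$K_{\Ff}$-class} if they are equal or can be joined by a finite chain of $K_{\Ff}$-trivial curves. On threefolds, non-closed classes are the only obstruction.

\begin{thm}\label{thm: criterion}
Let $\Ff$ be a corank one foliation with canonical singularities on a $\Qq$-factorial normal projective threefold $X$, such that $K_{\Ff}$ is nef and big. The following are equivalent.
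\begin{enumerate}
\item $\Ff$ has a canonical model.
\item There exists a birational morphism from $X$ to a normal proper algebraic space which contracts exactly the $K_{\Ff}$-trivial curves.
\item Every $K_{\Ff}$-class is Zariski closed.
\end{enumerate}
\end{thm}

Moreover, this obstruction requires a rather special geometry. We refer to Definition \ref{defn: simple} for saddle-nodes.

\begin{thm}\label{thm: saddle-node}
Let $X$ and $\Ff$ be as in Theorem \ref{thm: criterion}. If $\Ff$ has no canonical model, then $X$ contains an $\Ff$-invariant rational surface whose strict transform on some resolution passes through a saddle-node.

In particular, $\Ff$ has a canonical model if it has no saddle-nodes, or if $X$ contains no $\Ff$-invariant rational surface.
\end{thm}

\smallskip

\noindent\textbf{Algebraically Integrable Foliations}. The canonical divisor of the foliation induced by a stable family is pulled back from the moduli space. This point of view was used by Han, Jiao, Li, and Liu to control volumes \cite{HJLL24}. It also controls canonical models, and the answer depends only on the corank.

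\begin{thm}\label{thm: integrable}
Let $r$ and $c$ be positive integers.
\begin{enumerate}
\item If $c=1$, then every algebraically integrable foliation of general type of rank $r$ and corank $c$ has a projective canonical model.
\item If $c\geq 2$, then there exists an algebraically integrable foliation $\Ff$ of rank $r$ and corank $c$ with canonical singularities on a normal projective variety, such that $K_{\Ff}$ is nef and big and $\Ff$ has no canonical model.
\end{enumerate}
\end{thm}

Part (1) is a short consequence of known results, and we include it to show that (2) is sharp. Unlike in Theorem \ref{thm: counterexample}, the obstruction in (2) is infinitesimal. Together with McQuillan's theorem, we obtain:

\begin{cor}\label{cor: all ranks}
Let $n>r\geq 1$ be integers. Every rank $r$ foliation of general type on a projective variety of dimension $n$ has a canonical model if and only if $n=2$.
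\end{cor}

\medskip

\noindent\textit{Sketch of the Proofs}. For Theorem \ref{thm: criterion}, the difficulty lies in the surfaces on which $K_{\Ff}$ has numerical dimension one. These should be contracted to curves. We first show that each of them is fibered by $K_{\Ff}$-trivial curves. For invariant surfaces this comes from the Camacho--Sad formula \cite{CS82}, as in \cite{McQ08}. If the classes are closed, then the fibrations glue to a morphism on the reduced null locus. Following Keel \cite{Kee99}, we then extend this morphism to all thickenings and apply Artin's contraction theorem. Keel performs the extension with the Frobenius morphism. We use instead the residues of the $1$-form defining $\Ff$. They show that the transversal configurations of curves are numerically log canonical, which makes the obstructions vanish generically.

For Theorem \ref{thm: saddle-node}, we run an ordinary log minimal model program, after which the classes are generated by $\Pp^1$-links in the sense of Koll\'ar's gluing theory \cite{Kol13}. The links preserve a divisor $\Delta_D$ on each double curve $D$, and $\deg(K_D+\Delta_D)>0$. They can generate an infinite group only if $\Delta_D$ has a coefficient larger than $1$, and such a coefficient comes from a saddle-node.

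For Theorem \ref{thm: counterexample}, we realize this configuration over a cusp of a Hilbert modular surface. The flat $\Pp^1$-bundle attached to the first factor of $\mathbb H^2$ has saddle-nodes over the cusp, and going once around the cusp cycle multiplies the fiber coordinate by a unit of infinite order. A blow-up and a double cover make the foliation of general type without destroying the resulting infinite chains.

For Theorem \ref{thm: integrable}(2), we use a variant of Keel's example on $C\times C$ \cite[Section 3]{Kee99}, in which a contraction would produce an affine connection on a curve of genus at least two. A finite cover of the moduli space of stable curves then transports the example to all coranks.

\section{Nef divisors and contractions}

Our notation for pairs and the minimal model program follows \cite{KM98}. For stable families we follow \cite{Kol23}.

\subsection{Preliminaries}

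\begin{defn}
Let $L$ be a nef $\Qq$-Cartier $\Qq$-divisor on a normal projective variety $X$. An irreducible curve $\gamma$ is \emph{$L$-trivial} if $L\cdot\gamma=0$. An \emph{$L$-class} is a class of the smallest equivalence relation on $X(\Cc)$ for which any two points of an $L$-trivial curve are equivalent. We denote by $\Null(L)$ the union of the positive-dimensional subvarieties $V$ with $L^{\dim V}\cdot V=0$.

We say that $L$ is \emph{contractible} if some holomorphic map from $X$ to a complex space contracts exactly the $L$-trivial curves. This is an analytic version of Keel's condition of being endowed with a map \cite[0.4.1]{Kee99}. In this case the $L$-classes are the connected components of the fibers, so they are Zariski closed.
\end{defn}

\begin{lem}\label{lem: descent}
Let $h: X'\rightarrow X$ be a morphism of normal projective varieties and let $L$ be nef on $X$.
\begin{enumerate}
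\item If $L$ is contractible, then so is $h^*L$. The converse holds if $h$ is surjective.
\item If $h$ is birational, then the $h^*L$-classes are the preimages of the $L$-classes.
\end{enumerate}
\end{lem}
\begin{proof}
The first assertion of (1) is clear. Part (2) holds because the fibers of $h$ are connected and every curve on $X$ is the image of a curve on $X'$.

Assume that $h$ is surjective and that $\phi: X'\rightarrow Z$ contracts exactly the $h^*L$-trivial curves. After cutting $X'$ by general hyperplanes and normalizing in a Galois closure, we may assume that $h$ is generically finite and Galois with group $G$. Since $\phi$ factors through the Stein factorization of $h$, we may assume that $h$ is finite. The map $X'\rightarrow\operatorname{Sym}^{|G|}Z$, $x\mapsto\sum_{\sigma\in G}\phi(\sigma x)$, descends to $X=X'/G$, where it contracts exactly the $L$-trivial curves.
\end{proof}

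\subsection{A contraction criterion}

We use Artin's theorem in the following form \cite[Theorems 3.1, 6.2]{Art70}. Let $W$ be an effective Cartier divisor on a projective variety $Y$, and let $g_W: W\rightarrow W_0$ be a proper morphism with $g_{W*}\Oo_W=\Oo_{W_0}$. Assume that $\Oo_W(-W)$ is $g_W$-ample and that $R^1g_{W*}\Oo_W(-kW)=0$ for all $k\geq 1$. Then there is a birational morphism from $Y$ to a proper algebraic space which is an isomorphism outside $W$ and induces $g_W$ on $W$.

\begin{prop}\label{prop: artin}
Let $Y$ be a smooth projective variety, $P$ a nef $\Qq$-divisor, and $\Lambda\geq 0$ a $\Qq$-divisor such that $P-\Lambda$ is ample. Let $E:=\Supp\Lambda$. Assume that
\begin{itemize}
\item $g: E\rightarrow\Pp^1$ is a morphism which contracts exactly the $P$-trivial curves of $E$, and
\item for any effective divisor $W$ with support $E$, there is a non-empty open set $U\subset\Pp^1$ such that $g|_{g^{-1}(U)}$ extends to a morphism $f: W_U\rightarrow\Pp^1$, where $W_U$ is the open subscheme of $W$ with underlying set $g^{-1}(U)$.
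\end{itemize}
Then there is a birational morphism from $Y$ to a normal proper algebraic space which contracts exactly the $P$-trivial curves.
\end{prop}
\begin{proof}
\noindent\textbf{Step 1}. We show that, for any $W$, there is a finite morphism $h:\Pp^1\rightarrow\Pp^1$ such that $h\circ g$ extends to $W$.

Let $\Jj\subset\Oo_W$ be the ideal of the closed set $W\setminus W_U$. By the Artin--Rees lemma, there is an $m\geq 1$ such that $\Jj^m$ has no non-zero local section supported on this set. Let $u\in\Pp^1\setminus U$, and let $t$ be an affine coordinate vanishing at $u$. Cover $g^{-1}(u)$ by finitely many small affine open subsets of $W$, and on each of them choose a lift $\tau$ of $g^*t$. Then $f^*t=\tau+\nu$, where $\nu$ is a nilpotent section of $\Oo_W[\tau^{-1}]$. For a rational function $h$ which is regular at $u$, we have
$$h\circ f=\sum_j\frac{h^{(j)}(\tau)}{j!}\nu^j,$$
and the number of terms is bounded independently of $h$. Choose a non-constant $h$ which vanishes to sufficiently high order at every point of $\Pp^1\setminus U$. Near each point of $W\setminus W_U$, the function $h\circ f$ is then the restriction of a section of $\Jj^m$. These sections are unique by the choice of $m$, so they glue with $h\circ f$ to the required extension.

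\medskip

\noindent\textbf{Step 2}. We conclude as in \cite[Proposition 1.6]{Kee99}. Let $D$ be a positive multiple of $\Lambda$ with integer coefficients. The sheaf $\Oo_D$ has a finite filtration whose graded pieces $\mathcal Q_a$ are coherent $\Oo_E$-modules. As $-D$ is $g$-ample, there is an $n\geq 1$ such that $R^1g_*\mathcal Q_a(-jD)=0$ for all $a$ and all $j\geq n$. The same vanishing holds for $h\circ g$ whenever $h$ is finite.

Apply \textbf{Step 1} to $W:=nD$, and let $g_W$ be the Stein factorization of the extension. For $k\geq 1$, the sheaf $\Oo_W(-kW)$ is filtered by sheaves $\mathcal Q_a(-jD)$ with $j\geq n$, so Artin's theorem applies. Every $P$-trivial curve lies in $E$ because $P-\Lambda$ is ample. Hence the resulting morphism, after normalizing its target, has the required property.
\end{proof}

\section{Foliations and their canonical models}

\subsection{Basic definitions}

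A \emph{foliation} on a normal variety $X$ is a saturated subsheaf $\Ff\subset T_X$ that is closed under the Lie bracket, and $K_{\Ff}$ is defined by $\Oo_X(-K_{\Ff})\cong\det\Ff$. We write $\Ff_W$ for the induced foliation on a birational model $W$. We say that $\Ff$ has \emph{canonical singularities} if $K_{\Ff}$ is $\Qq$-Cartier and the exceptional divisor $K_{\Ff_W}-p^*K_{\Ff}$ is effective for every resolution $p: W\rightarrow X$. If in addition $X$ is projective and $K_{\Ff}$ is big, then $\Ff$ is \emph{of general type}. In corank one, $\Ff$ is defined by a $1$-form with values in $N_{\Ff}=K_{\Ff}-K_X$ which has no zeros in codimension one.

\begin{defn}[Simple singularities, {\cite{Can04}, \cite[Definition 2.8]{CS21}}]\label{defn: simple}
A corank one foliation on a smooth variety is \emph{simple} at a point if, in formal coordinates, it is defined by $x_1\cdots x_r\sum_{i=1}^ra_i\,dx_i/x_i$, where
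$$\sum_{i=1}^ra_i\frac{dx_i}{x_i}=\sum_{i=1}^r\lambda_i\frac{dx_i}{x_i}\quad\text{or}\quad\sum_{i=1}^kp_i\frac{dx_i}{x_i}+\psi(x_1^{p_1}\cdots x_k^{p_k})\sum_{i=2}^r\lambda_i\frac{dx_i}{x_i}.$$
Here $k\leq r$, the $p_i$ are positive integers without a common factor, $\psi(0)=0$, and the $\lambda_i\in\Cc^*$ satisfy no non-trivial linear relation with non-negative integer coefficients. The invariant hypersurfaces through the point are the $(x_i=0)$ with $i\leq r$.

We call the point a \emph{saddle-node} if $a_i(0)=0$ for some $i$. A foliation \emph{has no saddle-nodes} if no such point occurs on any resolution.
\end{defn}

Simple singularities are canonical \cite[Lemma 2.9]{CS21}. On a threefold, they can be achieved by blow-ups which also give the total transform of any prescribed divisor simple normal crossings \cite{Can04}. We will also use that a corank one foliation with canonical singularities on a projective threefold $X$ is non-dicritical: every divisor over $X$ whose center is a point is invariant \cite[Theorem 11.3]{CS21}.

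The canonical divisor of McQuillan's model need not be $\Qq$-Cartier. Therefore its ampleness, and the condition on singularities, have to be expressed on resolutions.

\begin{defn}[Canonical model]\label{defn: canonical model}
Let $\Ff$ be a foliation of general type on $X$. A \emph{canonical model} of $\Ff$ is a bimeromorphic map $X\dashrightarrow Z$ to a normal compact complex space satisfying the following. For any smooth projective model $W$ of $X$ such that $q: W\rightarrow Z$ is holomorphic, we can write $K_{\Ff_W}=P+A$, where $A\geq 0$ is a $q$-exceptional $\Rr$-divisor, $P$ is nef, and $q$ contracts exactly the $P$-trivial curves.
\end{defn}

\begin{lem}\label{lem: model vs contraction}
Let $\Ff$ be a foliation of general type on $X$ such that $K_{\Ff}$ is nef. A bimeromorphic map $X\dashrightarrow Z$ to a normal compact complex space is a canonical model if and only if it is holomorphic and contracts exactly the $K_{\Ff}$-trivial curves.
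\end{lem}
\begin{proof}
Let $p: W\rightarrow X$ be a projective resolution such that $q: W\rightarrow Z$ is holomorphic. Write $K_{\Ff_W}=p^*K_{\Ff}+A'$, so that $A'\geq 0$ is $p$-exceptional.

Suppose that $Z$ is a canonical model, and write $K_{\Ff_W}=P+A$. Then $A'-A$ is $p$-nef and $A-A'$ is $q$-nef. The negativity lemma for $p$ gives $A\geq A'$, and the one for $q$ gives $A'\geq A$. Thus $P=p^*K_{\Ff}$. So $q$ contracts the fibers of $p$ and descends to $X$, where it contracts exactly the $K_{\Ff}$-trivial curves.

Conversely, if $X\rightarrow Z$ is such a contraction, then $p^*K_{\Ff}+A'$ is the required decomposition on $W$. Any other smooth projective model $W_1$ mapping to $Z$ is dominated by some $W$ as above. As $p^*K_{\Ff}$ is numerically trivial over $W_1$, it is the pullback of its image on $W_1$, and the decomposition descends.
\end{proof}

\subsection{Stable families}

\begin{lem}[{cf. \cite[Remark 3.2]{HJLL24}}]\label{lem: stable is canonical}
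Let $f: X\rightarrow T$ be a stable family with smooth generic fiber over a smooth projective variety, and let $\Ff$ be the induced foliation. Then $K_{\Ff}=K_{X/T}$, and $\Ff$ has canonical singularities. If $f$ has maximal variation, then $K_{\Ff}$ is nef and big.
\end{lem}
\begin{proof}
We have $K_{\Ff}=K_{X/T}$ because $f$ is flat with reduced fibers. The last assertion is \cite[Proposition 2.15]{PX17}.

Let $E$ be a divisor over $X$. If $E$ dominates $T$, then its discrepancy for $\Ff$ is its usual discrepancy over the generic fiber, which is non-negative. Otherwise, we may assume that $E$ dominates a divisor $E_T\subset T$, since a birational base change is crepant for $K_{X/T}$. Over the generic point of $E_T$, on any model $f_W: W\rightarrow T$ we have
$$K_{\Ff_W}=K_W+(f_W^*E_T)_{\mathrm{red}}-f_W^*(K_T+E_T).$$
So the discrepancy of $E$ for $\Ff$ is its log discrepancy for $(X,f^*E_T)$. This is non-negative by local stability.
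\end{proof}

The next lemma is the source of the examples in Theorem \ref{thm: integrable}(2).

\begin{lem}\label{lem: affine connection}
Let $C$ be a smooth projective curve of genus at least $2$. Let $X_0$ be the blow-up of $C^3=\{(x,b_1,b_2)\}$ along the small diagonal, viewed as a family of nodal curves over $T_0:=C^2=\{(b_1,b_2)\}$. Let $\Delta_i\subset X_0$ be the strict transform of $(x=b_i)$, and let
$$L_0:=K_{X_0/T_0}+\tfrac23(\Delta_1+\Delta_2).$$
Then no holomorphic map from $X_0$ to a complex space contracts exactly the curves of $L_0$-degree zero.
\end{lem}
\begin{proof}
The normal bundle of the small diagonal is $T_C^{\oplus 2}$. So the exceptional divisor is $Q=\Pp^1\times C$, with $\Oo_Q(Q)=\Oo(-1)\boxtimes T_C$. In a local coordinate on $C$, put $t:=b_2-b_1$. Then $s:=(x-b_1)/t$ restricts to the coordinate of $\Pp^1$. The sections $\Delta_1$ and $\Delta_2$ meet $Q$ along $s=0$ and $s=1$. Since $K_{X_0/T_0}=x^*K_C+Q$, the divisor $L_0|_Q$ is the pullback of a divisor of degree $\frac13$ on $\Pp^1$.

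Suppose that a map as in the statement exists. It contracts each $\{s\}\times C$ and is non-constant on $Q$. Pulling back a local function from the target, we find a number $s_0\in\Cc\setminus\{0,1\}$ and a holomorphic function on a neighborhood of $\{s_0\}\times C$ in $X_0$, whose restriction to $Q$ is a function of $s$ with non-zero derivative at $s_0$. Its level set through $\{s_0\}\times C$ is a section of $X_0\rightarrow T_0$ over a neighborhood of the diagonal. In a local coordinate $b$ on $C$, this section has the form
$$x=b_1+s_0t+c(b_1)t^2+O(t^3).$$
Let $\tilde c$ be the corresponding coefficient in another coordinate $\tilde b=\varphi(b)$. Comparing the terms of order two gives
$$\tilde c\,d\tilde b-c\,db=\tfrac12s_0(s_0-1)\,d\log\varphi'.$$
Up to a non-zero constant, the local forms $c\,db$ therefore define a holomorphic connection on $T_C$. This is impossible as $\deg T_C\neq 0$.
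\end{proof}

\section{Corank one foliations on threefolds}

In this section, $X$ and $\Ff$ are as in Theorem \ref{thm: criterion}, and $L:=K_{\Ff}$.

\subsection{The null locus on a resolution}

\begin{nota}\label{nota: setup}
We choose a projective resolution $\pi: Y\rightarrow X$, and put $P:=\pi^*L$ and $\Gg:=\Ff_Y$, so that
\begin{itemize}
\item $\Gg$ has simple singularities,
\item $E=\sum E_i:=\pi^{-1}(\Null(L))\cup\Exc(\pi)$ is a simple normal crossing divisor, and
\item $P-\Lambda$ is ample for some $\Qq$-divisor $\Lambda\geq 0$ with support $E$.
\end{itemize}
To obtain $\Lambda$, recall that $\Null(L)$ is the stable base locus of $L-H$ for a small ample $\Qq$-divisor $H$ \cite{Bir17}. We let $\pi$ resolve the base ideal of $|m(L-H)|$ for a sufficiently divisible $m$. We then add to $\frac1m$ times the fixed part a small effective $\pi$-anti-ample exceptional divisor, which exists since $X$ is $\Qq$-factorial.

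We have $P^2\cdot E_i=0$ for all $i$. Let $I$ be the set of $i$ such that $P|_{E_i}\not\equiv 0$. A \emph{double curve} is an irreducible component $D$ of some $E_i\cap E_j$ with $i\neq j$. It is \emph{horizontal} if $P\cdot D>0$, in which case $i,j\in I$.

Let $E^{\inv}$ be the sum of the $\Gg$-invariant components of $E$. Write $K_{\Gg}=P+A$ with $A\geq 0$ exceptional, and put
$$M:=N_{\Gg}-E^{\inv},\qquad\Xi:=E^{\inv}-A.$$
The coefficients of $\Xi$ are at most $1$, and they are at most $0$ along non-invariant components. For suitable representatives,
\begin{equation}\label{eq: adjoint}
P=K_Y+\Xi+M.
\end{equation}
Since $E^{\inv}$ is invariant, the twisted $1$-form defining $\Gg$ is a section
$$\omega\in H^0\left(Y,\Omega^1_Y(\log E^{\inv})\otimes\Oo_Y(M)\right).$$
For an invariant $E_i$, let $s_i\in H^0(E_i,\Oo_{E_i}(M))$ be the residue of $\omega$. It is non-zero because the form defining $\Gg$ does not vanish along $E_i$. We put $Z_i:=\ddiv(s_i)\geq 0$.
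\end{nota}

\begin{lem}\label{lem: negativity}
Let $G$ be an $\Rr$-divisor supported on $E$ which has a positive coefficient along some $E_i$ with $i\in I$. Then $G\cdot P\cdot E_i<0$ for one such $i$.
\end{lem}
\begin{proof}
Let $c>0$ be the least number such that $c\Lambda-G$ has non-negative coefficients along all $E_j$ with $j\in I$. Choose $i\in I$ for which this coefficient is zero. The components outside $I$ do not contribute to intersection numbers with $P$. Hence
$$G\cdot P\cdot E_i\leq c\Lambda\cdot P\cdot E_i=-c(P-\Lambda)\cdot P\cdot E_i<0.\qedhere$$
\end{proof}

\begin{prop}\label{prop: fibration}
For any $i\in I$, there is a morphism $g_i: E_i\rightarrow C_i$ onto a smooth curve, with connected fibers, such that $P|_{E_i}$ is numerically a positive multiple of the general fiber $\gamma_i$. Moreover, $M\cdot\gamma_i\geq 0$.
\end{prop}
\begin{proof}
\noindent\textbf{Step 1}. We isolate two situations in which $M\cdot P\cdot E_i\geq 0$.

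If $E_i$ is invariant, this holds because $M|_{E_i}\sim Z_i\geq 0$.

Suppose that $E_i$ is not invariant, that $g_i$ exists, and that $\gamma_i$ is tangent to $\Gg$. The pullback of $\omega$ to $E_i$ is a non-zero logarithmic $1$-form with values in $M$. The curve $\gamma_i$ is transverse to its polar divisor, and the further pullback to $\gamma_i$ is zero. So along $\gamma_i$ the form is a non-zero section of $\Oo_{\gamma_i}(M)$ tensored with the conormal bundle of $\gamma_i$ in $E_i$. That bundle is trivial, hence $M\cdot\gamma_i\geq 0$.

\medskip

\noindent\textbf{Step 2}. We treat the $\pi$-exceptional components. Here $\pi(E_i)$ is a curve of positive $L$-degree, and we let $g_i$ be the Stein factorization of $E_i\rightarrow\pi(E_i)$. If $\gamma_i$ were not tangent to $\Gg$, then blowing it up would give a non-invariant divisor whose center on $X$ is a point. This contradicts non-dicriticality, so \textbf{Step 1} applies.

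From now on $S:=E_i$ is not exceptional. Let $V:=\pi(S)$ and let $V^\nu$ be its normalization. We have $\pi^*V\cdot P\cdot E_j=0$ for every exceptional $E_j$. By Lemma \ref{lem: negativity} applied to $\pi^*V$,
\begin{equation}\label{eq: negative}
L\cdot V^2<0.
\end{equation}

\medskip

\noindent\textbf{Step 3}. We treat the case when $V$ is not invariant. By adjunction for foliations \cite{CS23}, $(K_{\Ff}+V)|_{V^\nu}$ is the sum of the canonical divisor of the restricted foliation and an effective divisor. So the restricted foliation $\Gg_S$ on $S$ satisfies
$$K_{\Gg_S}\cdot P|_S\leq L\cdot V^2<0.$$
As $P|_S$ is nef with square zero, Miyaoka's bend-and-break theorem, in the form \cite[Corollary 2.28]{Spi20}, shows that $S$ is covered by $P$-trivial rational curves tangent to $\Gg_S$. By the Hodge index theorem, a general one has square zero and is numerically proportional to $P|_S$. These curves are the fibers of a morphism $g_i$, and \textbf{Step 1} applies.

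\medskip

\noindent\textbf{Step 4}. We treat the case when $V$ is invariant. We claim that $K_S\cdot P|_S<0$.

The exceptional divisor $M-\pi^*\pi_*M$ has non-negative degree on $\gamma_j$ for every exceptional $E_j$ with $j\in I$, by \textbf{Step 2}. By Lemma \ref{lem: negativity}, its coefficients along these $E_j$ are non-positive. Hence $\pi_*M\cdot L\cdot V\geq M\cdot P\cdot S\geq 0$. Since $N_{\Ff}-V-\pi_*M$ is effective and does not contain $V$, we get $(N_{\Ff}-V)\cdot L\cdot V\geq 0$. Write $(K_X+V)|_{V^\nu}=K_{V^\nu}+\Diff$ with $\Diff\geq 0$. Then
$$0=L^2\cdot V=K_S\cdot P|_S+L\cdot\Diff+(N_{\Ff}-V)\cdot L\cdot V.$$
If the claim fails, then all three terms vanish.

As $L\cdot\Diff=0$, both $X$ and $V$ are smooth at the generic point of every curve in $V$ of positive $L$-degree (\cite[Theorem 4.9]{Kol13} and \cite[16.6]{Kol92}). Where both are smooth, $\Ff$ is locally defined by a form $s\,df+f\eta$, with $f$ an equation of $V$. The functions $s|_V$ form a non-zero section of $(N_{\Ff}-V)|_V$. By the vanishing of the third term, this section does not vanish along any curve of positive $L$-degree.

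Thus $X$ and $V$ are smooth, and $s$ is invertible, along an open set $V^\circ\subset V$ whose complement consists of finitely many points and $L$-trivial curves. On $V^\circ$ the forms $(\eta/s)|_V$ are closed, by integrability, and they define a flat connection on the normal bundle of $V$. So the class of $\pi^*V|_S$ in $H^2(S,\Cc)$ vanishes over $V^\circ$. It is therefore a linear combination of $P$-trivial curves. This gives $L\cdot V^2=0$, contrary to \eqref{eq: negative}, and the claim follows.

By the claim and Riemann--Roch, a multiple of $P|_S$ has a non-zero moving part. It is $P$-trivial, so by the Hodge index theorem it is numerically proportional to $P|_S$ and has square zero. Hence it is free and defines $g_i$. The inequality follows from \textbf{Step 1}.
\end{proof}

Note that the $P$-trivial curves in $E_i$, for $i\in I$, are the components of the fibers of $g_i$. Each $P$-class contains at most countably many of these fibers.

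\subsection{Closed classes}

\begin{prop}\label{prop: closed implies contractible}
Assume that all but countably many $P$-classes are Zariski closed. Then there is a birational morphism from $Y$ to a normal proper algebraic space which contracts exactly the $P$-trivial curves.
\end{prop}
\begin{proof}
We verify the assumptions of Proposition \ref{prop: artin}. Join $i,j\in I$ by an edge when $E_i\cap E_j$ contains a horizontal double curve, and call the connected components of this graph \emph{blocks}. The curve $\gamma_i$ meets only components in the block of $i$.

\medskip

\noindent\textbf{Step 1}. We construct $g: E\rightarrow\Pp^1$.

Let $C:=\coprod_{i\in I}C_i$. Let $\approx$ be the equivalence relation on $C$ generated by $g_i(y)\approx g_j(y)$, for $y$ on a horizontal double curve in $E_i\cap E_j$. Its graph is a countable union of irreducible curves in $C\times C$, each finite over both factors. Let $C_{\mathrm{sp}}\subset C$ be the finite set of points whose fibers contain a double curve. If $c\in C$ is not equivalent to a point of $C_{\mathrm{sp}}$, then the union of the fibers over the $\approx$-class of $c$ is a $P$-class. By assumption, the $\approx$-class of a very general point of each $C_i$ is thus finite. Hence the graph of $\approx$ consists of finitely many curves.

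Take a rational function on $C$ which is non-constant on every component. The elementary symmetric functions of its values on a general $\approx$-class are rational functions on $C$, constant on general classes. For each block, one of them is non-constant on some $C_i$ of the block, and hence on all of them. This gives finite morphisms $f_i: C_i\rightarrow\Pp^1$ such that $f_i\circ g_i=f_j\circ g_j$ on every horizontal double curve in $E_i\cap E_j$. After composing all of them with one finite self-map of $\Pp^1$, we may assume that they send $C_{\mathrm{sp}}$ to $0$.

Put $g:=f_i\circ g_i$ on $E_i$ for $i\in I$, and $g:=0$ on the other components. These maps agree on all double curves. As $E$ has simple normal crossings, they glue to a morphism, which contracts exactly the $P$-trivial curves.

\medskip

\noindent\textbf{Step 2}. We prove a generic vanishing statement. Fix an effective divisor $W$ with support $E$. Let $U\subset\Pp^1\setminus\{0,\infty\}$ be a non-empty affine open set, to be shrunk finitely many times, and let $E_U:=g^{-1}(U)$. The components outside $I$ do not meet $E_U$, and we delete them from $E$, $\Xi$, and $\Lambda$ for the rest of the proof.

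By \eqref{eq: adjoint} and Proposition \ref{prop: fibration},
\begin{equation}\label{eq: numerically lc}
(K_Y+\Xi)\cdot\gamma_i\leq 0\quad\text{and}\quad\Lambda\cdot\gamma_i<0\qquad\text{for all }i\in I.
\end{equation}
On each block, we add to $\Xi$ a non-negative rational multiple of the corresponding part of $\Lambda$, so that the largest coefficient of $\Xi$ on the block becomes $1$. We then perturb $\Lambda$ so that its coefficients are linearly independent over $\Qq$. Both changes preserve \eqref{eq: numerically lc}.

For $s\geq 0$, let $\Jj_s:=\Oo_Y(-\lfloor\Xi+s\Lambda\rfloor)$. At each $s>0$ where this sheaf jumps, exactly one coefficient of $\Xi+s\Lambda$ is an integer, say that of $E_i$. The corresponding graded piece is the line bundle $\Oo_{E_i}(E_i-\lfloor\Xi+s\Lambda\rfloor)$. Its degree on $\gamma_i$ is
$$\left(E_i-\Xi-s\Lambda+\{\Xi+s\Lambda\}\right)\cdot\gamma_i>(K_Y+E_i)\cdot\gamma_i=\deg K_{\gamma_i},$$
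so its $R^1g_*$ has finite support. Fix $s$ so large that $\Jj_s\subset\Oo_Y(-W)$ near $E_U$. After shrinking $U$, we obtain
\begin{equation}\label{eq: h1}
H^1(E_U,\Jj_0/\Jj_s)=0.
\end{equation}

\medskip

\noindent\textbf{Step 3}. We extend $g$ to $W_U$. Let $\Theta:=\lfloor E-\Xi\rfloor\geq 0$, and let $T$ be the sum of the components of $E$ along which $\Xi$ has an integer coefficient. Then $\Jj_0=\Oo_Y(\Theta-T)$. The regular function $g$ on $E_U$ gives a section of $\Oo_T(\Theta)=\Oo_Y(\Theta)/\Jj_0$. By \eqref{eq: h1}, it lifts to some
$$f\in H^0(E_U,\Oo_Y(\Theta)/\Jj_s).$$
By Lemma \ref{lem: negativity}, every divisor $0<\Theta'\leq\Theta$ has a component $E_i$ with $\Theta'\cdot\gamma_i<0$. Removing one component at a time, we get $H^0(E_U,\Oo_Y(\Theta)/\Oo_Y)=0$. Hence $f$ is a section of $\Oo_Y/\Jj_s$, and it defines a function on $W_U$.

It remains to see that $f=g$ on $E_U$. On each $E_i\cap E_U$, the function $f-g$ is constant along the fibers of $g_i$. It vanishes on the components where $\Xi$ has coefficient $1$, as these lie in $T$ and not in $\Theta$. If it vanishes on $E_i$ and $E_i\cap E_j$ contains a horizontal double curve, then it vanishes on $E_j$. Every block has a component with coefficient $1$, so we are done.
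\end{proof}

\subsection{Non-closed classes}

We return to Notation \ref{nota: setup}.

\begin{prop}\label{prop: non-closed}
Assume that uncountably many $P$-classes are not Zariski closed. Then some component of $E$ which is not $\pi$-exceptional is an invariant rational surface and contains a saddle-node of $\Gg$.
\end{prop}
\begin{proof}
\noindent\textbf{Step 1}. We run a minimal model program. Starting from $(Y,E)$, we contract or flip $(K_Y+E)$-negative $P$-trivial extremal rays for as long as they exist. The divisor $P$ descends at each step and is big. By the threefold log minimal model program, we reach a $\Qq$-factorial dlt pair $(Y',E')$ such that $K_{Y'}+E'$ is non-negative on all $P'$-trivial curves. Here a prime denotes the pushforward along $\psi: Y\dashrightarrow Y'$. By Lemma \ref{lem: descent}(2), the $P$-classes correspond to the $P'$-classes, and this correspondence preserves closedness. Let $J\subset I$ index the components which are not contracted.

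The exceptional locus of a flip, or of the contraction of a component outside $I$, lies in finitely many classes. So it is disjoint from the general fibers $\gamma_j$. In particular, $\psi$ is a morphism near them, and for $j\in J$ we denote their images by $\gamma_j$ again. Every other step contracts some $E_i$, $i\in I$, along the curves $\gamma_i$. At such a step, if a divisor $G$ satisfies $G\cdot\gamma_i\geq 0$, then the pullback of its image is $G+cE_i$ with $c\geq 0$. We apply this inductively to $-\Lambda$ and to $M$. For $j\in J$, we find that $\Lambda'\cdot\gamma_j<0$, and that near $\gamma_j$
$$\psi^*M'=M+F,\qquad F\geq 0\ \text{exceptional over }Y'.$$

Let $R:=E-\Xi\geq 0$. By \eqref{eq: adjoint}, for $j\in J$ we have
$$R'\cdot\gamma_j=(K_{Y'}+E')\cdot\gamma_j+M\cdot\gamma_j+F\cdot\gamma_j,$$
and the three terms on the right are non-negative. Since $\Lambda'\cdot\gamma_j<0$, the proof of Lemma \ref{lem: negativity} works on $Y'$. It shows that $R'$ contains no $E'_j$ with $j\in J$. So $R'$ is disjoint from $\gamma_j$, and the three terms vanish. For $j\in J$, we conclude:
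\begin{itemize}
\item $\Xi$ has coefficient $1$ along $E_j$, and so $E_j$ is invariant;
\item $Z_j$ is contained in fibers of $g_j$;
\item $K_Y+\Xi=\psi^*(K_{Y'}+E')$ near $\gamma_j$.
\end{itemize}

\medskip

\noindent\textbf{Step 2}. We describe the classes by involutions. For $j\in J$, let
$$\Delta_j:=(\Xi-E_j)|_{E_j}+Z_j,\qquad\text{so that}\quad K_{E_j}+\Delta_j\sim_{\Qq}P|_{E_j}.$$
The surface $E'_j$ is normal, so $E_j\dashrightarrow E'_j$ is an isomorphism near $\gamma_j$. By \textbf{Step 1}, the horizontal part of $\Delta_j$ is the horizontal part of the different of $(Y',E')$ on $E'_j$. Thus it is effective, and its degree on $\gamma_j$ is $-\deg K_{\gamma_j}\leq 2$.

Let $\Dd$ be the disjoint union of the horizontal double curves in the $E_i\cap E_j$ with $i,j\in J$. They correspond to the horizontal double curves of $E'$, because $\psi^{-1}$ is an isomorphism at the generic point of every lc center of $(Y',E')$. Let $\Dd_j\subset\Dd$ consist of the curves lying on $E_j$. Then $\Dd_j$ has degree at most $2$ over $C_j$. If the degree is $2$, then $\gamma_j\cong\Pp^1$, the horizontal part of $\Delta_j$ is exactly $\Dd_j$, and we let $\tau_j$ be the involution of $\Dd_j$ over $C_j$.

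Apart from countably many exceptions, a $P'$-class is either a point or a connected union of fibers $\gamma_j$, $j\in J$, which meet each other only on the horizontal double curves. By our assumption, the partially defined maps $\tau_j$ therefore have an infinite orbit on $\Dd$.

\medskip

\noindent\textbf{Step 3}. We construct a divisor on $\Dd$ which is preserved by every $\tau_j$. For a component $D\subset E_i\cap E_j$ of $\Dd$, put
$$\Delta_D:=(\Delta_j-D)|_D=(\Xi-E_i-E_j)|_D+\ddiv(s_j|_D).$$
Then $\deg(K_D+\Delta_D)=P\cdot D>0$.

We check that $\Delta_D$ is symmetric in $i$ and $j$. Near a general point of $D$, write $\omega=a\,dx/x+b\,dy/y+c\,dz$, where $E_i=(x=0)$ and $E_j=(y=0)$. Restricting the equation $\omega\wedge d\omega=0$ to $D$ gives $a\,\partial_zb-b\,\partial_za=0$. So the ratio of $s_i|_D$ and $s_j|_D$ is a non-zero constant, and they have the same divisor.

Now suppose that $\tau_j$ is defined. We use the residue computation for $\Pp^1$-links (cf. \cite[Chapter 4]{Kol13}). Since $g_j$ is a $\Pp^1$-fibration, $P|_{E_j}\sim_{\Qq}g_j^*G$ for a $\Qq$-divisor $G$ on $C_j$. Choose an even integer $m>0$ and a rational $m$-canonical form $\sigma$ on $E_j$ with $\ddiv(\sigma)+m\Delta_j=mg_j^*G$. On the geometric generic fiber, take a coordinate $z$ for which $\Dd_j=\{0,\infty\}$. Then $\sigma=(dz/z)^{m}\otimes\sigma_0$, with $\sigma_0$ coming from the base. As $m$ is even, the Poincar\'e residues of $\sigma$ at $0$ and at $\infty$ are both $\sigma_0$. Hence the residue $\operatorname{Res}\sigma$ on $\Dd_j$ is $\tau_j$-invariant. On each component $D$ of $\Dd_j$ we have
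$$m\Delta_D=m(g_j|_D)^*G-\ddiv(\operatorname{Res}\sigma),$$
so $\tau_j$ preserves the divisors $\Delta_D$.

\medskip

\noindent\textbf{Step 4}. We conclude. Some component $D$ of $\Dd$ contains infinitely many points of the infinite orbit. By \textbf{Step 3}, the pair $(D,\Delta_D)$ has infinitely many automorphisms. Since $\deg(K_D+\Delta_D)>0$, this forces $D\cong\Pp^1$, with $\Delta_D$ supported on at most two points. Thus $\Delta_D$ has a coefficient larger than $1$.

If all the $E_j$ whose involutions occur along the orbit were $\pi$-exceptional, then the orbit would lie in one fiber of $\pi$. So would $D$, which is impossible as $P\cdot D>0$. Hence, after moving $D$ by the involutions, we may assume that $D\subset E_i\cap E_j$, where $E_j$ is not exceptional and $\tau_j$ is defined. The invariant surface $E_j$ is ruled over a curve dominated by $D$, so it is rational.

Finally, let $y\in D$ be a point which is not a saddle-node. We use the coordinates of Definition \ref{defn: simple} at $y$, with $E_i=(x_1=0)$ and $E_j=(x_2=0)$. All the $a_k$ are units. If $r=2$, or if $r=3$ and $(x_3=0)$ is a component of $E$, then $s_j$ is a unit at $y$, while $\Xi-E_i-E_j$ contributes at most $1$ to $\Delta_D$. Otherwise $s_j|_D$ has a simple zero at $y$, any third component of $E$ through $y$ is non-invariant, and $\Xi-E_i-E_j$ contributes at most $0$. In all cases, the coefficient of $\Delta_D$ at $y$ is at most $1$. Therefore $D$ contains a saddle-node.
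\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm: criterion}]
By Lemma \ref{lem: model vs contraction}, (2) implies (1), and (1) implies that $K_{\Ff}$ is contractible, which gives (3). Assume (3). By Lemma \ref{lem: descent}(2), all $P$-classes are closed, so Proposition \ref{prop: closed implies contractible} applies. The resulting morphism contracts the fibers of $\pi$. Hence it descends to $X$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: saddle-node}]
If all but countably many $P$-classes were closed, then Proposition \ref{prop: closed implies contractible} would give a canonical model, as above. So Proposition \ref{prop: non-closed} applies, and the image on $X$ of the component found there is the required surface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: counterexample}]
We construct the example for $n=3$ in \textbf{Steps 1--5}.

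\medskip

\noindent\textbf{Step 1}. We define a foliation on a $\Pp^1$-bundle. We use the following facts from \cite{Hir73}. Let $\Gamma$ be a principal congruence subgroup, of sufficiently large level, of the Hilbert modular group of a real quadratic field. The smooth surface $S^\circ:=\Gamma\backslash\mathbb H^2$ has a normal projective compactification $S^*$ by finitely many cusps. The exceptional divisor $D=\sum D_i$ of the minimal resolution $S\rightarrow S^*$ is a disjoint union of cycles of smooth rational curves with $D_i^2\leq-2$. In particular, $(K_S+D)\cdot D_i=0$.

After moving a cusp to infinity, its stabilizer acts on the first coordinate of $\mathbb H^2$ by $z_1\mapsto\varepsilon z_1+m$, where $\varepsilon$ runs through an infinite cyclic group $\mathcal V\subset\Rr_{>0}$ of units. A neighborhood of the corresponding cycle is $U=\mathcal V\backslash\tilde U$, where $\tilde U$ is a neighborhood of an infinite chain $\tilde D$ of rational curves. This chain is covered by charts with coordinates $(u,v)$, in which $\tilde D=(uv=0)$ and
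$$2\pi\sqrt{-1}\,z_1=\alpha\log u+\beta\log v,\qquad\alpha,\beta\in\Rr_{>0}.$$

Let $\Gamma$ act on $w\in\Pp^1$ by the same M\"obius transformations as on $z_1$, and let $X^\circ:=\Gamma\backslash(\mathbb H^2\times\Pp^1)$. The stabilizer of the cusp acts on $\zeta:=2\pi\sqrt{-1}(w-z_1)$ by $\zeta\mapsto\varepsilon\zeta$. Gluing in $\mathcal V\backslash(\tilde U\times\Pp^1_\zeta)$ at each cusp, we extend $X^\circ$ to a $\Pp^1$-bundle $p: X_0\rightarrow S$. It has a section $\Sigma$, given by $w=z_1$ on $X^\circ$ and by $\zeta=0$ near the cusps, and it is projective by GAGA. Over $U$, the normal bundle of $\Sigma$ is a flat line bundle $\mathcal L$.

Let $\Ff_0$ be the foliation defined by $dw$. It is regular on $X^\circ$, and over the above charts it is defined by
$$\eta=d\zeta+\alpha\frac{du}{u}+\beta\frac{dv}{v}.$$
There it is freely generated by $u\partial_u-\alpha\partial_\zeta$ and $v\partial_v-\beta\partial_\zeta$. Hence $K_{\Ff_0}=p^*(K_S+D)$.

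\medskip

\noindent\textbf{Step 2}. We separate $\Sigma$ from $p^{-1}(D)$. Let $\mu: X_1\rightarrow X_0$ be obtained by blowing up, one after another, the curves $D_i$ in the strict transform of $\Sigma\cong S$. Let $Q$ be the reduced exceptional divisor, and let $p_1:=p\circ\mu$. Let $\Sigma_1$ and $N$ be the strict transforms of $\Sigma$ and $p^{-1}(D)$, and let $\Ff_1$ be the induced foliation. The blow-ups are toric in $(u,v,\zeta)$, the divisor $N+Q$ has simple normal crossings, and
$$\mu^*\Sigma=\Sigma_1+Q,\qquad p_1^*D=N+Q,\qquad K_{X_1}=\mu^*K_{X_0}+Q,\qquad\Sigma_1\cap N=\emptyset.$$
Away from $\zeta=\infty$, the form $\eta$ is closed and logarithmic, with a positive residue along every component of $N+Q$. So $uv\,\eta$ acquires no divisorial zeros on $X_1$, and
$$K_{\Ff_1}=p_1^*(K_S+D)+Q.$$

We claim that $\Sigma_1$ is semi-ample over $S^*$. This is clear over $S^\circ$. Over $U$, let $\Sigma_\infty:=(\zeta=\infty)$. Then
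$$\Sigma_1\sim\Sigma_\infty+N+p_1^*(\mathcal L-D),$$
and $\Sigma_\infty+N$ is disjoint from $\Sigma_1$. So it suffices to show that $\mathcal L-D$ is semi-ample over the cusp. Its degree on $D_i$ is $-D_i^2-2\geq 0$, which is zero only for $(-2)$-curves. These form chains, as the cycle is negative definite. Contracting them gives Du Val singularities, and $\mathcal L-D$ descends to a relatively ample line bundle. The claim follows.

\medskip

\noindent\textbf{Step 3}. We choose a polarization. Fix a sufficiently divisible integer $a\geq 3$. Let $A$ be the pullback to $S$ of a sufficiently large multiple of an ample divisor on $S^*$, and put $H:=a\Sigma_1+p_1^*A$. Then $|H|$ is free and embeds $X^\circ$, and $H$ is numerically trivial on $N$. Since $a>2$, the divisor $K_{X_1}+H$ is big. Let
\begin{equation}\label{eq: l1}
L_1:=K_{\Ff_1}+H=\mu^*\left(\Sigma+p^*\left(K_S+D+\tfrac12A\right)\right)+\left((a-1)\Sigma_1+\tfrac12p_1^*A\right).
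\end{equation}

The second summand is nef and big by \textbf{Step 2}. For the first, let $G$ be a fixed divisor on $S$ with $G\cdot D_i=0$ for all $i$. For large $A$, the divisor $G+\frac12A$ is the sum of an ample divisor and an effective divisor supported on $D$, and it has degree zero on each $D_i$. So it is nef. Taking $G=K_S+D$, we see that $\Sigma+p^*(K_S+D+\frac12A)$ is non-negative on the curves not contained in $\Sigma$. Taking $G=K_S+D+\Sigma|_\Sigma$, we see that it is nef on $\Sigma$. Thus $L_1$ is nef and big.

\medskip

\noindent\textbf{Step 4}. We take a double cover. Let $B\in|2H|$ be general. Then $B$ is smooth and disjoint from $N$, and $B+N+Q$ has simple normal crossings. The system $|2H|$ generates $2$-jets on $X^\circ$. For a given point of $X^\circ$, it is therefore a condition of codimension $4$ that the equation of $B$, restricted to the leaf, vanishes there with a degenerate critical point. As $\dim X^\circ=3$, all tangencies between $B$ and $\Ff_1$ in $X^\circ$ are non-degenerate.

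Let $\rho: X\rightarrow X_1$ be the double cover branched along $B$, and let $\Ff$ be the pullback of $\Ff_1$. Then $X$ is smooth, and $K_X=\rho^*(K_{X_1}+H)$ is big. Since no component of $B$ is invariant, $K_{\Ff}=\rho^*L_1$, which is nef and big.

We check that $\Ff$ has canonical singularities. There are three kinds of points.
\begin{itemize}
\item Over a point of $N+Q$ with $\zeta\neq\infty$, the foliation is defined by a closed logarithmic form with positive residues along a simple normal crossing divisor. In suitable coordinates this form is $\sum\lambda_i\,dx_i/x_i$ with $\lambda_i>0$, so $\Ff$ is simple.
\item Over a point of $N$ with $\zeta=\infty$, the map $\rho$ is \'etale. With $y:=1/\zeta$ we have
$$-y\eta=\frac{dy}{y}-y\left(\alpha\frac{du}{u}+\beta\frac{dv}{v}\right),$$
so $\Ff$ is simple. These points are saddle-nodes.
\item Over $X^\circ$, the pullback of a local submersive first integral of $\Ff_1$ is a submersion, except over the tangencies, where it has a Morse point. The blow-up of a Morse point has discrepancy $1$ for $\Ff$ and has only simple singularities.
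\end{itemize}
As simple singularities are canonical, so is $\Ff$.

\medskip

\noindent\textbf{Step 5}. We show that $K_{\Ff}$ is not contractible. By Lemma \ref{lem: descent}, it suffices to prove this for $L_1$. Fix $\zeta_0\in\Cc^*$, and consider the image in $X_0$ of the connected chain $\tilde D\times\{\zeta_0\}$. It is disjoint from $\Sigma$, so we may regard it as a subset of $X_1$. Its components map to the curves $D_i$, so they are $L_1$-trivial by \eqref{eq: l1}. Hence it lies in a single $L_1$-class.

Let $\ell\subset N$ be the strict transform of the fiber of $p$ over a smooth point of the cycle. The image of the chain meets $\ell$ in the infinitely many points $\zeta=\varepsilon\zeta_0$, $\varepsilon\in\mathcal V$. So any holomorphic map which contracts all $L_1$-trivial curves also contracts $\ell$. But $L_1\cdot\ell=1$ by \eqref{eq: l1}. Thus $L_1$ is not contractible.

\medskip

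\noindent\textbf{Step 6}. For $n>3$, let $T$ be a smooth projective variety of dimension $n-3$ with $K_T$ ample, and pull $\Ff$ back to $X\times T$. The argument of \textbf{Step 4} shows that this corank one foliation has canonical singularities. Its canonical divisor is the sum of the pullbacks of $K_{\Ff}$ and $K_T$. It is nef and big, and it is not contractible since it restricts to $K_{\Ff}$ on $X\times\{t\}$. The last assertion of the theorem follows from Lemma \ref{lem: model vs contraction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: integrable}]
(1) Take a smooth projective model $W$ on which the foliation is induced by a morphism $f: W\rightarrow T$ onto a curve, whose fibers are connected and have simple normal crossing support. Let $\Sigma\subset T$ be a finite set containing the critical values, and let $G:=(f^*\Sigma)_{\mathrm{red}}$. Then $\Ff_W$ has simple singularities, and
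$$K_{\Ff_W}=K_W+G-f^*(K_T+\Sigma)$$
is big. The pair $(W,G-\epsilon f^*\Sigma)$ is klt for small $\epsilon>0$. By \cite{BCHM10}, the log canonical model $(\bar W,\bar G)$ of $(W,G)$ over $T$ exists. The induced foliation $\bar\Ff$ has canonical singularities, and $K_{\bar\Ff}$ is big and is ample over $T$.

By \cite[Proposition 3.16]{HJLL24}, a finite base change followed by normalization gives a stable family $f': W'\rightarrow T'$ such that $K_{W'/T'}$ is the pullback of $K_{\bar\Ff}$. This divisor is big, so $f'$ has maximal variation \cite[Lemma 2.19]{HJLL24}. As the general fiber is klt, $f'_*\Oo_{W'}(mK_{W'/T'})$ is big for all sufficiently divisible $m$ \cite[Theorem 8.1]{KP17}. On a curve, this means that it is ample. Since $W'$ embeds in its projectivization, $K_{W'/T'}$ is ample. Thus $K_{\bar\Ff}$ is ample, and $\bar W$ is a canonical model by Lemma \ref{lem: model vs contraction}.

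\medskip

(2) We use the notation of Lemma \ref{lem: affine connection}, with $C$ of genus $g\geq 2$ such that $9g-3\geq c$. Let $C'\rightarrow C$ be the maximal abelian \'etale cover of exponent $3$, and let $T_1:=C'\times C'$. Pullback to $C'$ kills $H^1(C,\mathbb Z/3)$ and $H^2(C,\mathbb Z/3)$. By the K\"unneth formula, the class of $(x=b_1)-(x=b_2)$ on $C\times T_1$ is divisible by $3$ in integral cohomology, and hence in the Picard group. Its pullback to $X_0\times_{T_0}T_1$ is the pullback of $\Delta_1-\Delta_2$. So there is a cyclic triple cover $X_1$ of $X_0\times_{T_0}T_1$, branched exactly along these two disjoint sections.

The morphism $X_1\rightarrow T_1$ is a family of connected nodal curves of genus $3g$, and $K_{X_1/T_1}$ is the pullback of $L_0$. Since $L_0$ is positive on every component of every fiber, the family is stable. It has maximal variation, because a smooth fiber has only finitely many non-constant maps to $C$, and the branch points recover $\{b_1,b_2\}$. In particular, $L_0$ is nef by Lemma \ref{lem: stable is canonical}.

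Let $\mathcal S\rightarrow\overline M_{3g}$ be a finite surjective morphism from a projective variety which is the moduli map of a stable family (\cite[Corollary 6.19]{KP17}; cf. \cite[Theorem 2.13]{HJLL24}). Choose a surface in $\mathcal S$ which maps onto the image of $T_1$, and a $c$-dimensional subvariety of $\mathcal S$ containing this surface. Let $T$ be a resolution of that subvariety, and let $X\rightarrow T$ be the induced family. It has smooth generic fiber and maximal variation. By Lemma \ref{lem: stable is canonical}, it induces a foliation $\Ff$ of rank $1$ and corank $c$ with canonical singularities, such that $K_{\Ff}=K_{X/T}$ is nef and big.

There is a smooth projective surface $T_2$ with a surjection $T_2\rightarrow T_1$ and a morphism $T_2\rightarrow T$ which induce the same moduli map. After a further generically finite cover, the two families pulled back to $T_2$ are isomorphic \cite[Proposition 8.64]{Kol23}. The relative canonical divisor of this common family is the pullback of both $K_{\Ff}$ and $L_0$, and its total space surjects onto $X_0$. If $K_{\Ff}$ were contractible, then $L_0$ would be contractible by Lemma \ref{lem: descent}, contradicting Lemma \ref{lem: affine connection}. By Lemma \ref{lem: model vs contraction}, $\Ff$ has no canonical model.

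For $r>1$, we apply Lemmas \ref{lem: stable is canonical} and \ref{lem: descent} to the stable family $X\times V\rightarrow T$, where $V$ is smooth projective of dimension $r-1$ with $K_V$ ample.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: all ranks}]
The case $n=2$ is McQuillan's theorem \cite{McQ08}. For $n\geq 3$, use Theorem \ref{thm: counterexample} if $r=n-1$, and Theorem \ref{thm: integrable}(2) otherwise.
\end{proof}

\begin{rem}
We do not know whether Theorem \ref{thm: criterion} holds in dimension at least four. Our proof uses that the image of the null locus has dimension at most one, so that obstructions with finite support can be removed as in Proposition \ref{prop: artin}. The foliations of Theorem \ref{thm: counterexample} are transversely projective, and it would be interesting to know whether this is true of every corank one foliation of general type on a threefold which has no canonical model.
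\end{rem}

\end{document}
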